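\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\IE}{\mathcal{IE}}
\newcommand{\genus}{\mathbf{g}}
\newcommand{\rel}{\mathrm{Rel}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tg}{\widetilde{g}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\title[Rel leaves by cutting and pasting]{Rel leaves of the Arnoux-Yoccoz surfaces, by cutting and pasting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hooper and Weiss proved that in each genus $\genus\geq 3$ the Arnoux-Yoccoz surface has a dense rel leaf, and that its forward imaginary-rel trajectory is divergent and consists of horizontally periodic surfaces. We give a short proof of both results, based on one identity between two cylinder presentations of the same surface. Density then follows from Kronecker's theorem, a count of primitive lattice vectors, and the ergodicity theorem of Masur and Veech. No rigidity theorem for orbit closures is used, and no Galois theory.
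\end{abstract}
\maketitle

\section{Introduction}

A translation surface with two cone points can be deformed by displacing one of them while every closed curve keeps its holonomy. Such deformations sweep out the leaves of the \emph{rel foliation} of the stratum. We write $\rel^u x$ for the result of displacing by $u\in\C$, and speak of \emph{real-rel} or \emph{imaginary-rel} when $u$ is real or imaginary. Definitions are recalled in \S\ref{sec: basics}.

Fix $\genus\geq 3$, and let $\alpha$ be the positive solution of $\alpha+\cdots+\alpha^\genus=1$. Let $x_0$ be the Arnoux-Yoccoz surface of genus $\genus$, a point of the stratum $\HH=\HH(\genus-1,\genus-1)$. Let $\HH_0$ consist of the surfaces which have the same area as $x_0$ and lie in the same connected component of $\HH$. The purpose of this paper is to give a simpler proof of the following two theorems of Hooper and Weiss \cite[Theorems 1.1 and 1.4]{HW}.

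\begin{thm}\label{thm: ray}
The surface $x_t=\rel^{it}x_0$ is defined for every real $t$. For $t>0$ it is a union of horizontal cylinders, each of circumference at most $\frac{\alpha}{(1-\alpha)t}$. In particular $x_t$ leaves every compact subset of $\HH$ as $t\to+\infty$.
\end{thm}

\begin{thm}\label{thm: dense}
The closure of the rel leaf through $x_0$ is all of $\HH_0$.
\end{thm}

\subsection{Related ideas and works}

\subsubsection{The original proof}
Hooper and Weiss show that the leaf closure contains the horocycle through $x_0$, by computing limits of tangent spaces to tori of twisted surfaces (this step was corrected by Ygouf, see the erratum to \cite{HW}). The theorem of Eskin, Mirzakhani and Mohammadi \cite{EMM} then yields the $\SL_2(\R)$-orbit closure of $x_0$. That orbit closure is shown to have full rank using work of Filip \cite{Filip} and Wright \cite{Wright}, together with a theorem of Bary-Soroker, Shusterman and Zannier on the subfields of $\Q(\alpha)$. We need none of these steps, and we do not study the orbit closure of $x_0$ at all.

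Three ideas are taken from \cite{HW}: the cylinder decompositions along the ray $\{x_t\}$, the self-similarity of this ray, and the description of real-rel as a linear flow on twist parameters. We prove what we use of them.

\subsubsection{Other results on dense leaves}
For the principal stratum see \cite{CDF, Ham}, and for loci of rank one see \cite{Ygouf}. Explicit dense leaves in all strata with several singularities are constructed in \cite{Win-dense}, and ergodicity of real-rel is the subject of \cite{CW}. The density criterion of \cite{Win-dynamics} forbids parallel incommensurable periods, which $x_0$ has. Recently Winsor \cite{Win-2026} determined all leaf closures off a proper subvariety, for a class of components which includes that of $x_0$ when $\genus$ is even. His argument also relies on \cite{EMM} and on work of Filip. We know of no earlier proof of Theorem \ref{thm: dense} which avoids these results.

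\subsubsection{Connected sums and induction}
The strategy of splitting a surface into tori, moving the tori in the space of lattices, and splitting again in order to change their areas, is due to McMullen \cite{Mc-genus2}. It was used for the $\SL_2(\R)$-orbit of $x_0$ in genus three by Hubert, Lanneau and M\"oller \cite{HLM}. Connected sums of $\genus$ tori are applied to the rel foliation in \cite{Win-dense, Win-saturated}. In \cite{Mc-genus2, HLM} the tori are moved with the help of Ratner's theorem. Here they can be twisted independently of each other, so the density of long closed horocycles is enough. The map $c\mapsto c'$ of \S\ref{sec: ray} is a step of the induction of Arnoux and Rauzy \cite{AR}; for its relation to rel see also \cite{PR}.

\subsection{Outline of paper and proofs}
We work with surfaces made of one long horizontal cylinder and $\genus$ shorter ones. Imaginary-rel shrinks the height of the long cylinder to zero. Lemma \ref{lem: wall} says that, for a suitable twist, the resulting \emph{wall surface} has a second presentation of the same kind. We use this lemma three times.
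\begin{itemize}
\item In \S\ref{sec: ray} we follow imaginary-rel from one wall to the next. This locates $x_0$ and proves Theorem \ref{thm: ray}.
\item In \S\ref{sec: twist} we apply real-rel on both sides of a wall. Each side gives a hyperplane of twists which preserve the leaf closure. The two hyperplanes differ, so all twists do.
\item In \S\ref{sec: tori} we regard the surfaces on both sides of a wall as connected sums of $\genus$ tori. Twisting and the pseudo-Anosov map let us change the shapes of the tori, and crossing a wall lets us change their areas. Thus the leaf closure contains an open $\SL_2(\R)$-invariant set, and Theorem \ref{thm: dense} follows.
\end{itemize}

\section{Basics}\label{sec: basics}

\subsection{Strata, the $G$-action, and rel}
See \cite{Zorich} for background. We identify $\R^2$ with $\C$ and put $G=\SL_2(\R)$. The two singularities of a surface in $\HH$ are labeled $\circ$ and $\bullet$; each has cone angle $2\pi\genus$. The holonomies of a basis of the homology relative to $\{\circ,\bullet\}$ are local (orbifold) coordinates on $\HH$.

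For $u\in\C$, consider a path in $\HH$ starting at $x$, along which the holonomies of closed curves are constant and those of curves from $\bullet$ to $\circ$ move with velocity $u$. If it exists up to time one, its endpoint is $\rel^u x$. Rel preserves area, the closure of a leaf is a union of leaves, and
\begin{equation}\label{eq: commute}
a\,\rel^u x=\rel^{au}(ax)\qquad(a\in G).
\end{equation}

Imaginary-rel is given by the \emph{slit construction} \cite{Mc-twists}. Draw the $\genus$ vertical segments of length $|s|$ issuing from $\bullet$, downward if $s>0$ and upward if $s<0$. Suppose they contain no singularity other than their starting point. Then $\rel^{is}x$ is obtained by cutting along the segments and regluing their banks cyclically, so that $\bullet$ moves to their far ends. This does not change the vertical measured foliation (see \cite{MW}).

Finally, Masur and Veech \cite{Masur, Veech, Veech-flow} proved that $G$ acts ergodically on $\HH_0$, with respect to a measure which is positive on nonempty open sets. Hence:

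\begin{thm}\label{thm: MV}
Every nonempty open $G$-invariant subset of $\HH_0$ is dense.
\end{thm}

\subsection{The Arnoux-Yoccoz surface}
The number $\alpha$ has degree $\genus$ over $\Q$ \cite{Brauer, AY}, and satisfies $2\alpha-1=\alpha^{\genus+1}$. For $1\leq k\leq\genus$ put
\[
c^\star_k=\alpha^k,\qquad h^\star_k=\alpha+\cdots+\alpha^{\genus+1-k},
\]
so that $1=h^\star_1>\cdots>h^\star_\genus=\alpha$. Also put
\[
a_0=\sum_{k=1}^\genus c^\star_kh^\star_k,\qquad
\tg=\begin{pmatrix}\alpha^{-1}&0\\0&\alpha\end{pmatrix}.
\]

Divide $\R/\Z$ into consecutive intervals $J_1,\dots,J_\genus$ of lengths $\alpha,\dots,\alpha^\genus$. The interval exchange $\IE$ swaps the two halves of each $J_k$, and then rotates $\R/\Z$ by $1/2$. Its canonical suspension $\FF$ is the oriented measured foliation having a closed transversal of measure one which meets every separatrix and on which the return map is $\IE$. This determines $\FF$ up to homeomorphism. As in \cite{HW}, we let $\bullet$ be the singularity reached by flowing forward from the endpoints of the $J_k$.

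Arnoux and Yoccoz \cite{AY} showed that $\FF$ is an invariant foliation of a pseudo-Anosov map. By definition, $x_0$ is the translation surface of area $a_0$ whose vertical measured foliation is $\FF$ and whose horizontal foliation is the other invariant foliation. It can be recognized as follows.

\begin{prop}\label{prop: recognize}
If $y\in\HH$ has area $a_0$ and vertical measured foliation $\FF$, and $\tg y=y$, then $y=x_0$.
\end{prop}

\begin{proof}
Since $\tg y=y$, the vertical and horizontal foliations of $y$ are the invariant foliations of a pseudo-Anosov map. Regard the singularities as punctures. Two pseudo-Anosov mapping classes which share one invariant projective measured foliation also share the other \cite{MP}. So the horizontal measured foliations of $y$ and $x_0$ agree up to a scalar, which is $1$ because the areas agree. The vertical and horizontal measured foliations together determine the flat structure \cite{GM}.
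\end{proof}

\section{Cylinders, walls, and the rel ray}\label{sec: ray}

\subsection{Surfaces with $\genus+1$ cylinders}
Let $c=(c_1,\dots,c_\genus)$ have positive entries, and write $c_0=c_1+\cdots+c_\genus$. Let $z=(z_0,\dots,z_\genus)\in\C^{\genus+1}$. We call $z$ \emph{nondegenerate} if all $\im z_k>0$. In that case, for $0\leq k\leq\genus$, let $P_k$ be the parallelogram with sides
\[
c_k\qquad\text{and}\qquad w_k=\frac{c_k}{2}+z_k .
\]
Gluing its two non-horizontal sides gives a horizontal cylinder $C_k$ of circumference $c_k$ and height $\im z_k$.

Divide both the top and the bottom of $P_0$, from left to right, into segments of lengths $c_1,\dots,c_\genus$. Glue the $k$th top segment to the bottom of $P_k$, and the $k$th bottom segment to the top of $P_k$. The endpoints of the top segments become a single point $\bullet$, and those of the bottom segments a single point $\circ$. Both have cone angle $2\pi\genus$. We denote the resulting surface by $S(c;z)\in\HH$. It depends continuously on $z$, and is unchanged when $c_k$ is added to $z_k$.

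The construction still makes sense when one $z_k$ equals $0$. The cylinder $C_k$ is then a circle, and its top is glued to its bottom by a half rotation.

\subsection{Walls}
Say that $c$ is \emph{dominant} if $c_1>c_2+\cdots+c_\genus$, and in that case put
\[
c'=(c_2,\dots,c_\genus,\;c_1-c_2-\cdots-c_\genus).
\]
Note that $c'_0=c_1$.

\begin{lem}\label{lem: wall}
Let $c$ be dominant, and let $\zeta_1,\dots,\zeta_\genus$ have positive imaginary parts. Then
\[
S(c;0,\zeta_1,\dots,\zeta_\genus)=S(c';\zeta_1,\dots,\zeta_\genus,0),
\]
and this surface belongs to $\HH$.
\end{lem}

We denote it by $W(c;\zeta)$ and call it a \emph{wall surface}.

\begin{proof}
Put $d=c_2+\cdots+c_\genus$ and $e=(c_1-d)/2>0$. In the surface on the left, $C_0$ is a circle of length $2d+2e$. On one side of it, the top of $P_1$ occupies $[0,d+2e]$, and the tops of $P_2,\dots,P_\genus$ fill $[d+2e,2d+2e]$. On the other side the bottoms occupy the same intervals rotated by $d+e$, so the bottoms of $P_2,\dots,P_\genus$ fill $[e,d+e]$. The arcs $[d+2e,2d+2e]$ and $[e,d+e]$ are disjoint. The first contains all the points labeled $\circ$, and the second all those labeled $\bullet$. So the singularities stay distinct and the surface lies in $\HH$.

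Let $K=[0,e]$ and $K'=[d+e,d+2e]$. From left to right, the horizontal sides of $P_1$ read as follows:
\begin{equation}\label{eq: table}
\begin{array}{r|c|c|c|}
\cline{2-4}
\text{top of }P_1 & K & \text{bottoms of }P_2,\dots,P_\genus & K'\\
\cline{2-4}
\text{bottom of }P_1 & K' & \text{tops of }P_2,\dots,P_\genus & K\\
\cline{2-4}
\end{array}
\end{equation}
Cut the cylinder $C_1$ open again, along the translate by $e$ of the left side of $P_1$. This segment runs from $\circ$ to $\bullet$, and the new parallelogram has sides $c_1=c'_0$ and $c'_0/2+\zeta_1$. Its top consists of the bottoms of $P_2,\dots,P_\genus$ followed by $K'K$. Its bottom consists of the tops of $P_2,\dots,P_\genus$ followed by $KK'$. The two final segments have length $2e=c'_\genus$, and are glued to each other with their halves exchanged. This is the surface on the right.
\end{proof}

\begin{lem}\label{lem: rel}
Let $u$ be real or imaginary. Then
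\[
\rel^uS(c;z_0,z_1,\dots,z_\genus)=S(c;z_0-u,z_1+u,\dots,z_\genus+u),
\]
provided that on each side the parameters are either nondegenerate or of one of the two forms in Lemma \ref{lem: wall}.
\end{lem}

\begin{proof}
If $u\neq0$ is real then both sides are nondegenerate. The edges of the parallelograms and the segments of $P_0$ generate relative homology. The horizontal ones are loops, $w_0$ runs from $\circ$ to $\bullet$, and the other $w_k$ run from $\bullet$ to $\circ$. The formula changes their holonomies as required.

If $u=is$ we may assume $s>0$, by exchanging the two sides. The slits descending from $\bullet$ lie in $C_0$. They miss $\circ$ even when they cross all of $C_0$, by the disjointness of the two arcs in the previous proof. Between them lie $\genus$ rectangles of size $c_k\times s$. The slit construction removes these from $C_0$ and adds the $k$th one to the bottom of $C_k$.
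\end{proof}

\subsection{Recognizing the Arnoux-Yoccoz surface}
Since $2\alpha-1=\alpha^{\genus+1}$, the vector $c^\star$ is dominant and $(c^\star)'=\alpha c^\star$. Define
\[
q=W(c^\star;ih^\star),\qquad \tau=\frac{\alpha}{1-\alpha}.
\]
Using the second presentation of $q$, Lemma \ref{lem: rel} gives, for $0\leq s\leq1$,
\begin{equation}\label{eq: ray}
\rel^{is}q=S\big(\alpha c^\star;\,i(1-s),\,i(h^\star_2+s),\dots,i(h^\star_\genus+s),\,is\big).
\end{equation}
Now $(h^\star_2+1,\dots,h^\star_\genus+1,1)=\alpha^{-1}h^\star$. So at $s=1$ we reach another wall:
\begin{equation}\label{eq: similar}
\rel^{i}q=W(\alpha c^\star;i\alpha^{-1}h^\star)=\tg^{-1}q.
\end{equation}

\begin{prop}\label{prop: AY}
We have $\rel^{-i\tau}q=x_0$ and $\tg x_0=x_0$.
\end{prop}

\begin{proof}
We first check that $y=\rel^{-i\tau}q$ is defined. Use the first presentation of $q$. There is one upward prong at $\bullet$ in each of $C_1,\dots,C_\genus$, and the one in $C_k$ crosses it to the midpoint of the top of $P_k$. By \eqref{eq: table}, for $k\geq2$ this is a regular point and the prong continues into $C_1$. For $k=1$ it is a regular point on the bottom of $P_2$, because $c^\star_2>c^\star_3+\cdots+c^\star_\genus$. So each prong crosses $C_1$ and one other cylinder before it can meet a singularity, and this takes length at least $1+\alpha$. Since $\genus\geq3$ we have $\alpha+\alpha^2<1$, that is, $\tau<1+\alpha$. Hence the slit construction defines $y$.

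By \eqref{eq: commute}, \eqref{eq: similar} and the identity $\tau/\alpha=\tau+1$,
\[
\tg^{-1}y=\rel^{-i(\tau+1)}\,\tg^{-1}q=\rel^{-i(\tau+1)}\,\rel^iq=y.
\]

The area of $y$ is that of $q$, namely $a_0$. Its vertical measured foliation is that of
\[
\rel^{-is}q=S\big(c^\star;\,is,\,i(h^\star_1-s),\dots,i(h^\star_\genus-s)\big),\qquad 0<s<\alpha.
\]
On this surface a core curve of $C_0$ meets every vertical separatrix. Parameterize it by $\R/\Z$ so that $J_k$ lies directly below the bottom of $P_k$; the endpoints of $J_k$ then lie below $\bullet$. The top of every parallelogram is displaced from its bottom by half its length. So flowing up through $C_k$ swaps the halves of $J_k$, and flowing up through $C_0$ rotates by $1/2$. The return map is therefore $\IE$, and the foliation is $\FF$. Proposition \ref{prop: recognize} gives $y=x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: ray}]
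As $\tg x_0=x_0$, there is no shortest vertical saddle connection on $x_0$, and hence there is none. So the slit construction defines $x_t$ for all $t$. For $\tau\leq t\leq\tau/\alpha=\tau+1$, the surface $x_t=\rel^{i(t-\tau)}q$ is given by \eqref{eq: ray}. It is a union of horizontal cylinders of circumference at most $\alpha$.

For any $t>0$ choose $n\in\Z$ with $\tau\leq\alpha^nt\leq\tau/\alpha$. By \eqref{eq: commute}, $x_t=\tg^{-n}x_{\alpha^nt}$. So $x_t$ is a union of horizontal cylinders of circumference at most $\alpha^{n+1}\leq\tau/t$. Divergence follows, since lengths of closed geodesics are bounded below on compact subsets of $\HH$.
\end{proof}

\section{Twisting on both sides of a wall}\label{sec: twist}

Let $\Omega\subset\HH_0$ be the closure of the rel leaf of $x_0$. It is a union of leaves. By Proposition \ref{prop: AY} and \eqref{eq: commute}, it contains $q$ and satisfies $\tg\Omega=\Omega$.

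\begin{lem}\label{lem: Kronecker}
Let $c$ be a positive multiple of $c^\star$, let $z$ be nondegenerate, and suppose $S(c;z)\in\Omega$. Then $S(c;z+\xi)\in\Omega$ for every $\xi\in\R^{\genus+1}$ with
\begin{equation}\label{eq: hyperplane}
-\xi_0+\sum_{k=1}^{\genus-1}\alpha^{-k}\xi_k-\alpha^{-\genus}\xi_\genus=0.
\end{equation}
\end{lem}

\begin{proof}
We have $c_k=\alpha^kc_0$ for $0\leq k\leq\genus$. The surface $S(c;z+\xi)$ is a continuous function of $\theta=(\xi_k/c_k)_k\in\R^{\genus+1}/\Z^{\genus+1}$. By Lemma \ref{lem: rel}, real-rel moves $\theta$ along a line with direction $(-1,\alpha^{-1},\dots,\alpha^{-\genus})$. Because $\alpha$ has degree $\genus$, the integer vectors orthogonal to this direction are exactly the multiples of $m=(-1,1,\dots,1,-1)$. By Kronecker's theorem, the line through $0$ is dense in the subtorus $\{\theta: m\cdot\theta\in\Z\}$. Condition \eqref{eq: hyperplane} puts $\theta$ in this subtorus.
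\end{proof}

\begin{prop}\label{prop: all twists}
$W(c^\star;\xi+ih^\star)\in\Omega$ for all $\xi\in\R^\genus$.
\end{prop}

\begin{proof}
Let $E$ be the set of $\xi$ for which this holds. Then $0\in E$. Starting from a point of $E$, we may step off the wall by a small imaginary-rel move, twist as in Lemma \ref{lem: Kronecker}, and step back.

In the first presentation of Lemma \ref{lem: wall} we use twists of the form $(0,\xi_1,\dots,\xi_\genus)$. This shows that $E$ is invariant under translation by the hyperplane
\[
V_-:\quad \alpha^{-1}\xi_1+\alpha^{-2}\xi_2+\cdots+\alpha^{-(\genus-1)}\xi_{\genus-1}-\alpha^{-\genus}\xi_\genus=0.
\]
In the second presentation the circumferences are given by $\alpha c^\star$, and we use twists of the form $(\xi_1,\dots,\xi_\genus,0)$. Dividing \eqref{eq: hyperplane} by $\alpha$, we find that $E$ is also invariant under
\[
V_+:\quad -\alpha^{-1}\xi_1+\alpha^{-2}\xi_2+\cdots+\alpha^{-(\genus-1)}\xi_{\genus-1}+\alpha^{-\genus}\xi_\genus=0.
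\]
As $\genus\geq3$, the two equations have opposite coefficients of $\xi_1$ and equal coefficients of $\xi_2$. Hence $V_-\neq V_+$, and $E\supset V_-+V_+=\R^\genus$.
\end{proof}

\begin{remark}
For $\genus=2$ one has $V_-=V_+$, and also $\tau=1+\alpha$ in the proof of Proposition \ref{prop: AY}. This agrees with \cite{HW}, where the genus two ray is shown to lie in an eigenform locus and to begin at a noded surface.
\end{remark}

\section{Connected sums of tori, and density}\label{sec: tori}

\subsection{Connected sums}
Let $\Lambda=(\Lambda_1,\dots,\Lambda_\genus)$ be a tuple of lattices in $\C$. Call $v\in\C\smallsetminus\{0\}$ \emph{admissible} if the segment $(0,v]$ meets no $\Lambda_k$. For such $v$, slit each torus $\C/\Lambda_k$ along $[0,v]$, and glue the left bank of the $k$th slit to the right bank of the next one, cyclically. Label the start of the slits $\circ$ and their end $\bullet$. This gives a surface $M(\Lambda;v)\in\HH$, whose area is the sum of the covolumes of the $\Lambda_k$.

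The map $M$ is $G$-equivariant. It is continuous and open, because $v$ together with bases of the $\Lambda_k$ are period coordinates. For fixed $\Lambda$, the set of admissible $v$ is path connected, since any of them can be shrunk into a small punctured disc of admissible vectors. So the surfaces $M(\Lambda;v)$ lie in a single rel leaf, and we may define
\[
Z=\{\Lambda: M(\Lambda;v)\in\Omega\text{ for one, hence every, admissible }v\}.
\]
This set is $\tg$-invariant. It is closed, because admissibility is an open condition.

Our cylinder surfaces are connected sums. Indeed, let $z$ be nondegenerate, and cut $P_0$ into $\genus$ parallelograms with sides $c_k$ and $w_0$. The $k$th of these, together with $C_k$, forms a torus slit along $w_0$. Thus
\begin{equation}\label{eq: sum}
S(c;z)=M(\Lambda;w_0),\qquad \Lambda_k=\Z c_k+\Z(w_0+w_k).
\end{equation}

\subsection{Changing the shapes of the tori}
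Let $\Delta$ be the simplex of vectors $A\in\R^\genus$ with positive entries summing to $a_0$. For $A\in\Delta$, let $X_A$ be the set of tuples in which $\Lambda_k$ has covolume $A_k$ for each $k$. We call $A$ \emph{full} if $X_A\subset Z$. Let $X_A(c)\subset X_A$ consist of the tuples in which $c_k$ is a primitive vector of $\Lambda_k$ for each $k$; that is,
\[
\Lambda_k=\Z c_k+\Z(s_k+iA_k/c_k),\qquad s\in\R^\genus.
\]

\begin{lem}\label{lem: horocycle}
If $X_A(c)\subset Z$ for some $c$, then $A$ is full.
\end{lem}

\begin{proof}
The set $Z$ is closed and contains $\tg^nX_A(c)=X_A(\alpha^{-n}c)$ for all $n$. So it is enough to find, for any lattice $L$, matrices $a_R\in G$ tending to the identity as $R\to+\infty$, such that $R$ is a primitive vector of $a_RL$. We then apply this in each coordinate, with $R=\alpha^{-n}c_k$.

For any disc $D\subset\C$, the number of primitive vectors of $L$ in $RD$ is asymptotic to $6/\pi^2$ times the number of all its vectors there (the classical count, by M\"obius inversion). Taking small discs about $1$, we find primitive vectors $\lambda_R\in L$ with $\lambda_R/R\to1$. Now choose $a_R\in G$ tending to the identity with $a_R(\lambda_R/R)=1$.
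\end{proof}

\subsection{Changing the areas of the tori}

\begin{lem}\label{lem: areas}
Let $c$ be dominant, let $A\in\Delta$, and put $h_k=A_k/c_k$. Define
\[
A'=(A_2,\dots,A_\genus,0)+\frac{A_1}{c_1}\,c'\in\Delta.
\]
The following are equivalent:
\begin{enumerate}
\item $A$ is full.
\item $W(c;\xi+ih)\in\Omega$ for all $\xi\in\R^\genus$.
\item $A'$ is full.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\zeta=\xi+ih$, and set $\zeta_{\genus+1}=0$. Step off the wall to either side using Lemma \ref{lem: rel}, which does not change the sums $w_0+w_k$, and apply \eqref{eq: sum}. We find that the leaf of $W(c;\zeta)$ contains connected sums for both of the tuples
\begin{align*}
\Lambda_k&=\Z c_k+\Z\Big(\frac{c_0+c_k}{2}+\zeta_k\Big),\\
\Lambda'_k&=\Z c'_k+\Z\Big(\frac{c'_0+c'_k}{2}+\zeta_1+\zeta_{k+1}\Big).
\end{align*}
The covolume of $\Lambda_k$ is $A_k$, and that of $\Lambda'_k$ is $c'_k\im(\zeta_1+\zeta_{k+1})=A'_k$. As $\xi$ ranges over $\R^\genus$, so does $(\xi_1+\xi_2,\dots,\xi_1+\xi_\genus,\xi_1)$. Hence $\Lambda$ ranges over all of $X_A(c)$, and $\Lambda'$ over all of $X_{A'}(c')$. So (2) is equivalent to $X_A(c)\subset Z$, and also to $X_{A'}(c')\subset Z$. Now apply Lemma \ref{lem: horocycle}.
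\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: dense}]
By Proposition \ref{prop: all twists} and Lemma \ref{lem: areas}, the vector $A$ with entries $A_k=c^\star_kh^\star_k$ is full. Let $p\in\R^\genus$ be any vector with positive entries summing to $1$. Then $c=(1,p_1,\dots,p_{\genus-1})$ is dominant and $c'=p$. By Lemma \ref{lem: areas} again,
\[
(A_2,\dots,A_\genus,0)+A_1p
\]
is full. As $p$ varies, these vectors form a nonempty open subset $\Delta'$ of $\Delta$. Therefore $\Omega$ contains
\[
\mathcal U=\{M(\Lambda;v):\ \Lambda\in X_B\text{ for some }B\in\Delta',\ v\text{ admissible}\}.
\]
Since $M$ is open and $G$-equivariant, $\mathcal U$ is a nonempty open $G$-invariant subset of $\HH_0$. It is dense by Theorem \ref{thm: MV}. As $\Omega$ is closed, $\Omega=\HH_0$.
\end{proof}

\end{document}
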